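\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\GR}{\mathcal G}
\newcommand{\MR}{\mathcal M}
\newcommand{\SR}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title[Low-energy nodal solutions beyond the disk]{Low-energy nodal solutions of the Lane--Emden equation beyond the disk: antisymmetry, uniqueness and the Esposito--Musso--Pistoia conjecture}
\author{Claude}
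\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sign-changing solutions of
\[
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega,
\]
where $\Omega\subset\R^2$ is smooth and bounded. Chen, Li and Zhao showed that in the disk, for large $p$, the low-energy nodal solutions are odd and form one rotational orbit. This settled a conjecture of Esposito, Musso and Pistoia for that domain. We dispense with rotational symmetry. In every centrally symmetric convex domain, the low-energy nodal solutions are odd for large $p$. In a class of domains containing all noncircular ellipses there are exactly four of them, and the least-energy nodal solution is unique up to sign. It lies on a branch which is nondegenerate and has Morse index two for every $p>1$. Finally, we prove the conjecture in an arbitrary domain: the solutions obtained by minimizing the reduced energy are exactly the least-energy nodal solutions. Examples show that convexity cannot be omitted from the first result, and that concentration at a minimum of the Kirchhoff--Routh function does not imply least energy.
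\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\Omega\subset\R^2$ be a smooth bounded domain and let $p>1$. The solutions of the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega
\end{equation}
are the critical points in $H^1_0(\Omega)$ of
\[
J_p(u)=\frac12\int_\Omega|\nabla u|^2-\frac1{p+1}\int_\Omega|u|^{p+1}.
\]
The minimum of $J_p$ over all nodal solutions is attained \cite{CCN}. The minimizers, called \emph{least-energy nodal solutions}, have Morse index two \cite{BW}. By \cite{GGP}, they satisfy
\begin{equation}\label{low}
p\int_\Omega|u_p|^{p+1}\to16\pi e\qquad\text{as }p\to\infty .
\end{equation}
Any sequence of nodal solutions with this property is called a \emph{low-energy sequence}.

Write the Green function as $G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+H(x,y)$, and let $R(x)=H(x,x)$. On $\MR=\{a=(a_1,a_2)\in\Omega^2:a_1\ne a_2\}$ we define the Kirchhoff--Routh type function
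\[
\Psi=\Psi_1+\Psi_2,\qquad \Psi_i(a)=-R(a_i)+G(a_1,a_2).
\]
A low-energy sequence has one positive and one negative peak, and along a subsequence the pair of peaks converges to a critical point of $\Psi$ \cite{GGP,CCZ1,CCZ2}. Chen, Cheng and Zhao \cite{CCZ2} proved that the solutions are nondegenerate if this critical point is, and that least-energy nodal solutions concentrate at minimum points.

In the other direction, Esposito, Musso and Pistoia \cite{EMP2} associated with each $\xi\in\MR$ a two-peak function $v_{p,\xi}$, which solves \eqref{LE} up to four Lagrange multipliers; see Section~\ref{sec-as}. They obtained solutions by minimizing the \emph{reduced energy} $F_p(\xi)=J_p(v_{p,\xi})$.

\begin{theoremA}[\cite{EMP2}]\label{thmA}
Let $K\subset\MR$ be a compact set whose interior contains all minimum points of $\Psi$. If $p$ is large and $\xi_p$ minimizes $F_p$ on $K$, then $\pm v_{p,\xi_p}$ are nodal solutions of \eqref{LE}. They satisfy \eqref{low} and, along subsequences, concentrate at minimum points of $\Psi$.
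\end{theoremA}

They conjectured that these solutions have least energy among all nodal solutions. Chen, Li and Zhao \cite{CLZ} recently proved this for the disk. They showed that, for large $p$, the low-energy nodal solution in the disk is unique and nondegenerate up to rotations, and is odd across a diameter. Their argument uses the explicit Green function and rotating planes, followed by Morse index and degree computations. We study antisymmetry, uniqueness and the conjecture in domains where the first two tools are not available.

For positive solutions, local uniqueness at nondegenerate configurations is proved in \cite{GILY,ILY}. Pistoia, Rago and Vaira \cite{PRV} obtained local uniqueness of two-peak nodal solutions of the Brezis--Nirenberg problem. They also found that its least-energy nodal solutions in a ball can fail to be odd, so antisymmetry is not a general feature of problems of this kind.

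\subsection{Setting and Main Results}
For $\eta>0$, let
\[
\SR_{p,\eta}=\Big\{u:\ u\text{ is a nodal solution of \eqref{LE} and }\ p\int_\Omega|u|^{p+1}\le16\pi e+\eta\Big\}.
\]
Every low-energy sequence eventually lies in this set. We write $L_u=-\Delta-p|u|^{p-1}$ for the linearized operator with Dirichlet boundary condition.

\begin{theorem}[Antisymmetry]\label{thm-sym}
Let $\Omega$ be convex, with $\Omega=-\Omega$. There exist $p_0>1$ and $\eta>0$ such that, for $p>p_0$, every $u\in\SR_{p,\eta}$ satisfies $u(-x)=-u(x)$. Moreover, $\ker L_u$ consists of odd functions and has dimension at most one.
\end{theorem}

No axis of symmetry and no nondegeneracy of $\Psi$ are assumed. The bound on the kernel is attained in the disk.

For the complete classification we use the following condition, which holds for every noncircular ellipse with major axis on the $x_1$-axis.
\begin{itemize}
\item[(H)] $\Omega$ is convex and symmetric about both coordinate axes. Along the arc $A=\pa\Omega\cap\{x_1>0,\ x_2>0\}$, traversed counterclockwise, $|x|$ is nonincreasing and not constant.
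\end{itemize}
For $j=1,2$, the convex domain $\Omega\cap\{x_j>0\}$ has a unique positive least-energy solution \cite{Lin,BF}. We denote its odd extension across $\{x_j=0\}$ by $u_p^{(j)}$.

\begin{theorem}[Uniqueness]\label{thm-uni}
Assume \textup{(H)}. There exist $p_0>1$ and $\eta>0$ such that, for $p>p_0$,
\[
\SR_{p,\eta}=\big\{\pm u_p^{(1)},\ \pm u_p^{(2)}\big\}.
\]
These four solutions are nondegenerate, and the least-energy nodal solutions are exactly $\pm u_p^{(1)}$.
\end{theorem}

The spectral information on $u_p^{(1)}$ holds in the whole range of exponents.

\begin{theorem}[Morse index]\label{thm-all}
Assume \textup{(H)}. For every $p>1$, the solution $u_p^{(1)}$ is nondegenerate and has Morse index two in $H_0^1(\Omega)$.
\end{theorem}

The last theorem requires neither convexity nor symmetry. Set $\Theta(a)=|R(a_1)-R(a_2)|$.

\begin{theorem}[The conjecture in all domains]\label{thm-EMP}
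Let $\Omega$ be any smooth bounded planar domain, and let $K$ be as in Theorem~\ref{thmA}. For large $p$, the set of least-energy nodal solutions of \eqref{LE} is
\[
\big\{v_{p,\xi}:\ \xi\in K,\ F_p(\xi)=\min\nolimits_KF_p\big\}.
\]
Each of their limiting pairs of peaks minimizes $\Theta$ among the minimum points of $\Psi$.
\end{theorem}

One could also read the conjecture as a statement about every low-energy sequence concentrating at a minimum point of $\Psi$. This stronger form is true in the disk \cite{CLZ} and under (H). It is false in general.

\begin{proposition}[Sharpness]\label{prop-ex}
Each of the following occurs in some smooth, bounded, simply connected and centrally symmetric domain.
\begin{itemize}
\item[(a)] For large $p$, no least-energy nodal solution satisfies $u(-x)=-u(x)$.
\item[(b)] A low-energy sequence concentrates at a global minimum point of $\Psi$, but none of its members is a least-energy nodal solution.
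\end{itemize}
\end{proposition}

Two observations underlie the proofs. The first is that, in a convex domain, $\Psi$ is strictly convex under simultaneous translation of its two points. For one point this is the convexity of $-R$, due to Caffarelli and Friedman \cite{CF}. It is relevant here because the peaks of $u$ and those of $-u(-\,\cdot)$ differ by a common translation.

The second concerns the comparison of two solutions. Near each peak we translate and dilate one of them, so that it has the same value and gradient as the other. The difference then obeys a weighted estimate which needs only the leading term of the blow-up profile. Matching with the exterior produces a vector in the kernel of $D^2\Psi$. No degree computation is needed. Fitting by translations and dilations is used in a different way in \cite{BCDT,CLPZZ}, and a comparison with the radial solution of the same height appears in \cite{GP}. In particular, the method gives the following result.

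\begin{corollary}[Local uniqueness]\label{cor}
In any smooth bounded domain, two low-energy sequences with the same exponents, concentrating at the same nondegenerate critical point of $\Psi$, coincide for large $p$.
\end{corollary}

We do not know whether least-energy nodal solutions are odd for all $p>1$ in all centrally symmetric convex domains. Under (H), Theorem~\ref{thm-all} excludes any bifurcation from $u_p^{(1)}$, but it does not show that $u_p^{(1)}$ has least nodal energy for every $p$.

\medskip
\noindent{\bf Outline.}
Section~\ref{sec-2} studies $\Psi$, recalls the asymptotic results and proves the weighted estimate. Section~\ref{sec-3} compares concentrating solutions, and Section~\ref{sec-4} deduces Theorems~\ref{thm-sym} and~\ref{thm-uni}. Theorem~\ref{thm-all} is proved in Section~\ref{sec-5}. Section~\ref{sec-6} contains the proofs of Theorem~\ref{thm-EMP} and Proposition~\ref{prop-ex}.

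\medskip
\noindent{\bf Notation.}
We set $\gamma=2/(p-1)$, $\ve=e^{-p/4}$, $\sigma_1=1$, $\sigma_2=-1$ and
\[
\GR_a=G(\cdot,a_1)-G(\cdot,a_2),\qquad U(y)=-2\log\big(1+|y|^2/8\big),\qquad Z=e^U\nabla U .
\]
We also write $\jy=1+|y|$, $x^\perp=(-x_2,x_1)$ and $\bar x=(x_1,-x_2)$. On $\pa\Omega$, $\nu$ is the outer normal and $\kappa$ is the curvature. The last condition in (H) says that $x^\perp\cdot\nu\ge0$ and $x^\perp\cdot\nu\not\equiv0$ on $A$. Constants $C$ do not depend on $p$. We pass to subsequences without relabeling, and often omit the index $p$.

\section{Basic results}\label{sec-2}
\subsection{Critical points of the Kirchhoff--Routh type function}
Let $X$ be a constant vector field or $X(x)=x^\perp$. Moving both points along $X$ has the same effect on $\Psi$ as moving $\Omega$ along $-X$. Hadamard's variational formula for $G$ therefore gives
\begin{equation}\label{had}
\sum_{i=1}^2X(a_i)\cdot\nabla_{a_i}\Psi(a)=\int_{\pa\Omega}(\pa_\nu\GR_a)^2\,X\cdot\nu .
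\end{equation}

\begin{lemma}\label{lem-conv}
Let $a\in\MR$, let $\mathbf e$ be a unit vector, and let $\chi$ be the harmonic function in $\Omega$ with boundary values $\pa_{\mathbf e}\GR_a$. Then
\[
\frac{d^2}{dt^2}\Big|_{t=0}\Psi(a_1+t\mathbf e,a_2+t\mathbf e)=2\int_\Omega|\nabla\chi|^2+\int_{\pa\Omega}\kappa\,(\pa_\nu\GR_a)^2 .
\]
If $\Omega$ is convex, this quantity is positive.
\end{lemma}

\begin{proof}
Write $g=\pa_\nu\GR_a$, $n=\mathbf e\cdot\nu$ and $m=\mathbf e\cdot\nu^\perp$. With a prime denoting the arclength derivative, $n'=\kappa m$ and $m'=-\kappa n$. The $t$-derivative of $\GR_{(a_1+t\mathbf e,a_2+t\mathbf e)}$ at $t=0$ is $\chi-\pa_{\mathbf e}\GR_a$, since both functions have the same singularities and vanish on $\pa\Omega$. As $\chi=gn$ on $\pa\Omega$, differentiation of \eqref{had} shows that the second derivative equals
\[
2\int_\Omega|\nabla\chi|^2-2\int_{\pa\Omega}gn\,\pa_\nu\pa_{\mathbf e}\GR_a .
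\]
The function $\GR_a$ vanishes on $\pa\Omega$ and is harmonic nearby, so $\pa_\nu\pa_{\mathbf e}\GR_a=-\kappa gn+g'm$. Integration by parts along $\pa\Omega$ gives
\[
-2\int_{\pa\Omega}gn\,\pa_\nu\pa_{\mathbf e}\GR_a=\int_{\pa\Omega}g^2\big(2\kappa n^2+(nm)'\big)=\int_{\pa\Omega}\kappa g^2 .
\]
Finally, $\kappa>0$ on some arc, and $g$ vanishes on no arc by unique continuation.
\end{proof}

When $\Omega=-\Omega$, we set $\psi(c)=\Psi(c,-c)$ for $c\in\Omega\setminus\{0\}$.

\begin{lemma}\label{lem-anti}
Let $\Omega$ be convex, with $\Omega=-\Omega$. Let $\Phi:B_1(0)\to\Omega$ be the conformal map with $\Phi(0)=0$ and $\Phi'(0)>0$.
\begin{itemize}
\item[(1)] The critical points of $\Psi$ are the pairs $(c,-c)$ with $\nabla\psi(c)=0$.
\item[(2)] For each $|\omega|=1$, the function $t\mapsto\psi(\Phi(t\omega))$ has exactly one critical point in $(0,1)$, and its second derivative is positive there.
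\item[(3)] At a critical point, $\ker D^2\Psi=\{(k,-k):k\in\ker D^2\psi\}$, and this space has dimension at most one.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Psi$ is invariant under the involution $I(a_1,a_2)=(-a_2,-a_1)$. If $b=a_1+a_2\ne0$, the segment $a-t(b,b)$, $0\le t\le1$, lies in $\MR$ and joins $a$ to $Ia$. On it $\Psi$ is strictly convex and has equal end values, so $a$ is not critical. At a fixed point of $I$, the derivative of $\Psi$ in each direction $(k,k)$ vanishes. This proves (1).

The map $\Phi$ is odd, and the conformal invariance of $G$ gives
\[
\pi\psi(\Phi(z))=-\log|\Phi'(z)|+\log\frac{1+|z|^2}{2|z|(1-|z|^2)} .
\]
Since $\Omega$ is convex, $1+z\Phi''/\Phi'$ has positive real part \cite{Pom}. It is a holomorphic function of $z^2$. By the Herglotz formula, there is a probability measure $\mu$, depending on $\omega$, such that
\[
\operatorname{Re}\Big(1+\frac{z\Phi''(z)}{\Phi'(z)}\Big)=\int\frac{1-t^4}{1-2t^2\cos\vartheta+t^4}\,d\mu(\vartheta)\qquad\text{for }z=t\omega .
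\]
With $T=t^2+t^{-2}>2$, we obtain
\[
\frac{\pi(1-t^4)}{t}\,\frac{d}{dt}\psi(\Phi(t\omega))=4-\int\frac{T^2-4}{T-2\cos\vartheta}\,d\mu(\vartheta).
\]
The $T$-derivative of the integrand has the sign of $T^2-4T\cos\vartheta+4>0$. Hence the right-hand side has positive $t$-derivative. Since $\psi(\Phi(t\omega))\to+\infty$ as $t\to0$ or $t\to1$, assertion (2) follows.

At a critical point, $D^2\Psi$ commutes with $I$, so it is block diagonal for the splitting $\{(k,k)\}\oplus\{(k,-k)\}$. The first block is positive definite by Lemma~\ref{lem-conv}. The second is $D^2\psi$, which is nonzero by (2). This proves (3).
\end{proof}

\begin{lemma}\label{lem-four}
Under \textup{(H)}, $\Psi$ has exactly four critical points $(c,-c)$, one with $c$ on each coordinate half-axis. All four are nondegenerate. The minimum points are the two on the $x_1$-axis.
\end{lemma}

\begin{proof}
Let $N(c,x)$ be the Poisson kernel of $\Omega$. For $x\in A$, set
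\begin{align*}
N_1(c,x)&=[N(c,x)-N(c,-\bar x)]+[N(c,\bar x)-N(c,-x)],\\
N_2(c,x)&=[N(c,x)-N(c,\bar x)]+[N(c,-\bar x)-N(c,-x)].
\end{align*}
Each bracket in $N_j$ is a Poisson kernel of $\Omega\cap\{x_j>0\}$. Thus $N_j>0$ for $c_j>0$, while $N_j=0$ and $\pa_{c_j}N_j>0$ for $c_j=0$, by the Hopf lemma. We have $-\pa_\nu\GR_{(c,-c)}(x)=N(c,x)-N(c,-x)$. Folding the four arcs of $\pa\Omega$ onto $A$ in \eqref{had} gives
\[
c_1\pa_2\psi(c)-c_2\pa_1\psi(c)=2\int_AN_1(c,x)N_2(c,x)\,x^\perp\cdot\nu .
\]
The right-hand side is positive in the open first quadrant. By symmetry, all critical points of $\psi$ lie on the axes. Since $\Phi$ preserves the half-axes and $\psi$ is even in each variable, Lemma~\ref{lem-anti}(2) gives exactly one on each half-axis. There $D^2\psi$ is diagonal, with a positive entry in the direction of the axis.

Differentiating the last identity across the axis, we find $\pa_{22}\psi>0$ at the critical points on the $x_1$-axis and $\pa_{11}\psi<0$ at those on the $x_2$-axis. We conclude by Lemma~\ref{lem-anti}, noting that $\Psi\to+\infty$ at $\pa\MR$.
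\end{proof}

\subsection{Asymptotic estimates and the finite-dimensional reduction}\label{sec-as}
By \cite{RW}, both signed parts of any nodal solution satisfy $p\int_\Omega|u^\pm|^{p+1}\ge8\pi e-o(1)$. Hence elements of $\SR_{p,\eta}$ with $p\to\infty$ and $\eta\to0$ form a low-energy sequence. Arguing by contradiction, it suffices to prove Theorems~\ref{thm-sym} and~\ref{thm-uni} along low-energy sequences.

Let $u=u_p$ be such a sequence. Choose a global maximum point $P_1$ and a global minimum point $P_2$, and set $P=(P_1,P_2)$,
\[
\ve_i=\big(p|u(P_i)|^{p-1}\big)^{-1/2},\qquad w_i(y)=p\Big(\frac{u(P_i+\ve_iy)}{u(P_i)}-1\Big).
\]
Along a subsequence, the following properties hold in any smooth bounded domain; see \cite[Theorem~1.3 and Sections~2--3]{CCZ2}, and the summary in \cite[Section~2.2]{CLZ}. Here $\mu_0=2^{-3/2}e^{-3/4}$.
\begin{itemize}
\item[(P1)] $P\to a\in\MR$ with $\nabla\Psi(a)=0$. Moreover, $u(P_i)\to\sigma_i\sqrt e$ and $\ve_i/\ve\to\mu_0e^{-2\pi\Psi_i(a)}$.
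\item[(P2)] $w_i\to U$ in $C^2_{\rm loc}(\R^2)$. For some small $\rho_0>0$,
\[
1+w_i/p>0,\qquad (1+w_i/p)^{p-1}\le C\jy^{-3}\qquad\text{for }|y|\le\rho_0/\ve_i .
\]
\item[(P3)] $pu\to8\pi\sqrt e\,\GR_a$ in $C^1_{\rm loc}(\overline\Omega\setminus\{a_1,a_2\})$.
\end{itemize}
We call $a$ the \emph{limit} of the sequence. The positive solution $V_p$ in the unit disk has the corresponding properties, with a single peak at $0$, with $0$ in place of $\Psi_i(a)$, and with $\frac1{2\pi}\log\frac1{|x|}$ in place of $\GR_a$. It also satisfies $p\int V_p^p\to8\pi\sqrt e$ and $p\int V_p^{p+1}\to8\pi e$; see \cite{AG,GILY}.

We next recall the reduction of \cite{EMP2}, which builds on \cite{EMP1}. Fix a compact set $K\subset\MR$. For large $p$ and $\xi\in K$, the function $v_{p,\xi}\in H_0^1(\Omega)\cap C(\overline\Omega)$ is the sum of an explicit two-peak ansatz (written out also in \cite[Section~5]{CLZ}) and a correction of size $O(p^{-3})$ in $L^\infty$. We use only the following properties of this construction, which hold uniformly in $\xi\in K$.
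\begin{itemize}
\item[(R1)] There are scales $\delta_j=\ve\,(\mu_0e^{-2\pi\Psi_j(\xi)}+o(1))$ and vectors $\beta_j=o(1/p)$ such that
\[
-\Delta v_{p,\xi}=|v_{p,\xi}|^{p-1}v_{p,\xi}+\sum_{j=1}^2\delta_j^{-2}\,\beta_j\cdot Z\Big(\frac{x-\xi_j}{\delta_j}\Big).
\]
The quantities $\delta_j$, $\beta_j$ and $v_{p,\xi}\in C(\overline\Omega)$ depend continuously on $\xi$.
\item[(R2)] With $M_j=(p\delta_j^2)^{-1/(p-1)}$ and some $\rho_0>0$, the function
\[
p\big(\sigma_jM_j^{-1}v_{p,\xi}(\xi_j+\delta_jy)-1\big)-U(y)
\]
is bounded on $|y|\le\rho_0/\delta_j$ and tends to zero locally uniformly. Also, $pv_{p,\xi}-8\pi\sqrt e\,\GR_\xi\to0$ uniformly away from $\xi_1$ and $\xi_2$.
\item[(R3)] $F_p$ is of class $C^1$, and $\beta_1=\beta_2=0$ at its critical points. For some constants $A_p$ and $B_p>0$, one has $F_p=A_p+B_p(\Psi+o(1))$. Moreover, $pF_p\to8\pi e$.
\end{itemize}

\subsection{The limit linear problem}
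The following estimate is proved by the usual blow-up method in weighted norms; compare \cite{GILY,CCZ2}. It requires no rate of convergence for the potentials.

\begin{lemma}\label{lem-growth}
Let $\tau\in\{\frac12,\frac32\}$ and $R_n\to\infty$. Suppose that $|W_n|+|Z_n|\le C\jy^{-3}$ in $B_{R_n}(0)$, and that $W_n\to e^U$ and $Z_n\to Z$ locally uniformly. Let $z\in C^1(\overline{B_{R_n}(0)})$ solve
\[
-\Delta z=W_nz+\beta\cdot Z_n+g,\qquad z(0)=0,\quad\nabla z(0)=0,
\]
where $\beta\in\R^2$, and $\beta=0$ if $\tau=\frac32$. Then, for large $n$ and with $C$ independent of $n,z,\beta,g$,
\[
\sup\jy^{-\tau}|z|+|\beta|\le C\Big(R_n^{-\tau}\max_{|y|=R_n}|z|+\sup\jy^{2-\tau}|g|\Big).
\]
\end{lemma}

\begin{proof}
Otherwise there are $z_n,\beta_n,g_n$ for which the left-hand side equals $1$ and the bracket tends to zero. We may assume that $\beta_n\to\beta$ and $z_n\to z$ in $C^1_{\rm loc}(\R^2)$, where
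\[
-\Delta z=e^Uz+\beta\cdot Z,\qquad|z|\le\jy^\tau,\qquad z(0)=0,\quad\nabla z(0)=0 .
\]
If $\tau=\frac12$, we test with $\beta\cdot\nabla U$, cut off at radius $r$. The error is $O(r^{\tau-1})$, so $\int e^U(\beta\cdot\nabla U)^2=0$. Thus $\beta=0$ in both cases. Each Fourier coefficient of $z$ of order $k\ge0$ is then a multiple of
\[
r^k\,\frac{8(k+1)+(k-1)r^2}{8+r^2}.
\]
The growth bound excludes $k\ge2$, and the conditions at the origin exclude $k=0,1$. Hence $z=0$.

It follows that there are points $y_n$ with $r_n=|y_n|\to\infty$ and $|z_n(y_n)|\ge\frac12r_n^\tau$. The functions $\hat z_n(y)=r_n^{-\tau}z_n(r_ny)$, defined for $|y|\le R_n/r_n$, satisfy $|\hat z_n|\le(r_n^{-1}+|y|)^\tau$. Moreover, $\Delta\hat z_n\to0$ uniformly on bounded sets away from the origin. If $R_n/r_n$ is bounded, the maximum principle in $\{t<|y|<R_n/r_n\}$ gives $\frac12\le t^\tau+o(1)$, which is false for small $t$. If $R_n/r_n\to\infty$, the limit is a nonzero harmonic function in $\R^2\setminus\{0\}$ bounded by $|y|^\tau$. This is impossible because $\tau$ is not an integer.
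\end{proof}

\section{Comparison of concentrating solutions}\label{sec-3}
We first solve the matching problem which arises in the limit.

\begin{lemma}\label{lem-match}
Let $\nabla\Psi(a)=0$, $h=(h_1,h_2)\in(\R^2)^2$, $s\in\R^2$ and $\tau\in\{\frac12,\frac32\}$. Suppose that $\zeta$ is harmonic in $\Omega\setminus\{a_1,a_2\}$, vanishes on $\pa\Omega$, and satisfies
\begin{equation}\label{match}
\zeta(x)=\big(h_i+s_i(x-a_i)\big)\cdot\nabla\GR_a(x)+O(|x-a_i|^\tau)\qquad\text{near }a_i,\quad i=1,2 .
\end{equation}
If $h=0$, then $\zeta=0$ and $s=0$. If $\tau=\frac32$, then $D^2\Psi(a)h=0$.
\end{lemma}

\begin{proof}
For $b\in\MR$ and $j\ne i$, write
\[
\sigma_i\GR_b(b_i+y)=\frac1{2\pi}\log\frac1{|y|}+k_i(y;b),\qquad k_i(y;b)=H(b_i+y,b_i)-G(b_i+y,b_j).
\]
Then $\nabla_yk_i(0;b)=-\frac12\nabla_{b_i}\Psi(b)$. Let a dot denote the derivative with respect to $b$ at $a$ in the direction $h$. At $x=a_i+y$ we have
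\[
\sigma_i\big(h_i\cdot\nabla\GR_a+\dot\GR\big)=\dot k_i(y),\qquad \sigma_i\,y\cdot\nabla\GR_a=-\frac1{2\pi}+O(|y|^2).
\]
Therefore
\[
\sigma_i(\zeta+\dot\GR)(a_i+y)=\dot k_i(y)-\frac{s_i}{2\pi}+O(|y|^\tau).
\]
So $\zeta+\dot\GR$ has removable singularities. It vanishes on $\pa\Omega$, and hence everywhere. This gives $\zeta=-\dot\GR$ and $s_i=2\pi\dot k_i(0)$, and the first claim follows. If $\tau>1$, we also get $\nabla_y\dot k_i(0)=0$ for $i=1,2$, which is the second claim.
\end{proof}

\begin{proposition}\label{prop-comp}
Let $u=u_p$ be a low-energy sequence with limit $a$.
\begin{itemize}
\item[(1)] Let $v=v_p\ne u_p$ be a low-energy sequence with peaks $P'$ and the same limit. Then $P'\ne P$ for large $p$, and every limit point of $(P'-P)/|P'-P|$ lies in $\ker D^2\Psi(a)$.
\item[(2)] Let $0\ne\phi=\phi_p\in\ker L_u$, and set $h(\phi)=\big(D^2u(P_i)^{-1}\nabla\phi(P_i)\big)_{i=1,2}$. Then $h(\phi)\ne0$ for large $p$, and every limit point of $h(\phi)/|h(\phi)|$ lies in $\ker D^2\Psi(a)$. In particular, $\dim\ker L_u\le\dim\ker D^2\Psi(a)$ for large $p$.
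\end{itemize}
\end{proposition}

\begin{proof}
Fix a small $\rho\in(0,\rho_0/4)$, and let $\Omega_\rho=\Omega\setminus(B_\rho(a_1)\cup B_\rho(a_2))$.

(1) Primes refer to $v$. By (P1), $\lambda_i=\ve_i'/\ve_i\to1$. Define
\begin{equation}\label{vi}
v_i(x)=\lambda_i^\gamma\,v\big(P_i'+\lambda_i(x-P_i)\big),\qquad
d=\sum_{i=1}^2\big(|P_i'-P_i|+|\lambda_i-1|\big)+p\|u-v\|_{L^\infty(\Omega_\rho)} .
\end{equation}
By unique continuation, $d>0$. The mean value theorem, (P3) and $\gamma\to0$ give
\begin{equation}\label{shift}
p(v_i-v)=8\pi\sqrt e\,\big(P_i'-P_i+(\lambda_i-1)(x-a_i)\big)\cdot\nabla\GR_a+o(d)
\end{equation}
locally uniformly in $B_{3\rho}(a_i)\setminus\{a_i\}$. In particular, $p|u-v_i|\le Cd$ on $\pa B_{2\rho}(P_i)$.

The function $v_i$ solves the Lane--Emden equation in $B_{2\rho}(P_i)$. The choice of $\lambda_i$ ensures that $v_i(P_i+\ve_iy)=u(P_i)(1+w_i'(y)/p)$. Hence $z_i(y)=p(u-v_i)(P_i+\ve_iy)$ vanishes at the origin together with its gradient, and
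\begin{equation}\label{secant}
-\Delta z_i=W_iz_i,\qquad W_i=\int_0^1\Big(1+\frac{tw_i+(1-t)w_i'}p\Big)^{p-1}dt .
\end{equation}
By (P2), Lemma~\ref{lem-growth} applies in the ball of radius $2\rho/\ve_i$. With $\tau=\frac32$, it yields
\begin{equation}\label{inner}
p|u-v_i|\le Cd\,(\ve+|x-P_i|)^{\tau}\qquad\text{in }B_{2\rho}(P_i).
\end{equation}

By \eqref{shift} and \eqref{inner}, the functions $\zeta_p=p(u-v)/(8\pi\sqrt e\,d)$ are bounded on compact subsets of $\overline\Omega\setminus\{a_1,a_2\}$. On such sets $|\Delta\zeta_p|\le p(C/p)^{p-1}|\zeta_p|\to0$. Along a subsequence, $\zeta_p$ converges uniformly on these sets to a harmonic function $\zeta$ vanishing on $\pa\Omega$, while $(P'-P)/d\to h$ and $(\lambda_i-1)/d\to s_i$. Then \eqref{match} holds, and
\begin{equation}\label{norm}
\sum_{i=1}^2(|h_i|+|s_i|)+8\pi\sqrt e\,\|\zeta\|_{L^\infty(\Omega_\rho)}=1 .
\end{equation}
Lemma~\ref{lem-match} gives $h\ne0$ and $D^2\Psi(a)h=0$. The argument applies to every subsequence, which proves (1).

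(2) By (P2), $D^2u(P_i)$ is invertible for large $p$. Let $(h_{p,1},h_{p,2})=h(\phi)$ and $s_{p,i}=\phi(P_i)/(\gamma u(P_i))$. The function
\[
\phi_i=\big(h_{p,i}+s_{p,i}(x-P_i)\big)\cdot\nabla u+\gamma s_{p,i}u
\]
solves the linearized equation, and has the same value and gradient as $\phi$ at $P_i$. Normalize $\phi$ by
\[
\sum_{i=1}^2(|h_{p,i}|+|s_{p,i}|)+p\|\phi\|_{L^\infty(\Omega_\rho)}=1,
\]
and let $h_{p,i}\to h_i$, $s_{p,i}\to s_i$. By (P3), $p\phi_i\to8\pi\sqrt e\,(h_i+s_i(x-a_i))\cdot\nabla\GR_a$ away from the peaks. Lemma~\ref{lem-growth} gives $p|\phi-\phi_i|\le C(\ve+|x-P_i|)^{3/2}$ in $B_{2\rho}(P_i)$. So $p\phi/(8\pi\sqrt e)$ has a limit $\zeta$ satisfying \eqref{match} and \eqref{norm}, and we conclude as in (1).

Thus the linear map $\phi\mapsto h(\phi)$ is injective on $\ker L_u$ for large $p$. Orthonormal bases of its image converge to orthonormal systems in $\ker D^2\Psi(a)$, which gives the bound on the dimension.
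\end{proof}

Corollary~\ref{cor} is the case $\ker D^2\Psi(a)=0$ of part (1). In the same case, part (2) is the nondegeneracy theorem of \cite{CCZ2}.

\section{Antisymmetry, uniqueness and nondegeneracy}\label{sec-4}

\begin{proof}[Proof of Theorem~\ref{thm-sym}]
Let $u$ be a low-energy sequence. By Lemma~\ref{lem-anti}, its limit is $a=(c,-c)$, and $\ker D^2\Psi(a)$ contains no nonzero vector of the form $(k,k)$. The solutions $v(x)=-u(-x)$ have peaks $P'=(-P_2,-P_1)$ and the same limit. Since
\[
P'-P=-(P_1+P_2,\,P_1+P_2),
\]
Proposition~\ref{prop-comp}(1) forces $v=u$ for large $p$.

We may now take $P_2=-P_1$. The kernel of $L_u$ splits into even and odd functions. If $\phi$ is even, both $\nabla\phi$ and $D^2u$ are odd, so the two components of $h(\phi)$ are equal. By Proposition~\ref{prop-comp}(2), the even part of the kernel is trivial for large $p$. The same proposition and Lemma~\ref{lem-anti}(3) give $\dim\ker L_u\le1$.
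\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-uni}]
The least energy in $\Omega\cap\{x_j>0\}$ does not exceed that in an inscribed disk. Hence $u_p^{(j)}$ satisfies \eqref{low}. Its peaks can be chosen as mirror images across $\{x_j=0\}$. By Lemma~\ref{lem-four}, its limit is the critical point $(c,-c)$ with $c$ on the positive $x_j$-axis.

Each critical point of $\Psi$ is therefore the limit of one of $\pm u_p^{(1)},\pm u_p^{(2)}$. All critical points are nondegenerate. By Proposition~\ref{prop-comp}, the four solutions are nondegenerate, and every member of a low-energy sequence is one of them for large $p$. Least-energy nodal solutions concentrate at minimum points of $\Psi$ (see \cite{CCZ2} or Section~\ref{sec-6}), so they are $\pm u_p^{(1)}$.
\end{proof}

\begin{remark}
The argument also recovers the uniqueness theorem of \cite{CLZ}. In the disk, rotate two low-energy sequences so that their maximum points lie on the positive $x_1$-axis. Both are odd, so $P'-P=(k,-k)$ with $k$ parallel to that axis. By Lemma~\ref{lem-anti}(2), no such nonzero vector lies in $\ker D^2\Psi$.
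\end{remark}

\section{Morse index for all exponents}\label{sec-5}
We use the angular derivative as in Aftalion and Pacella \cite{AP}, and we combine nodal domains with Pohozaev identities as in Lin \cite{Lin}. The additional difficulty is a term on the nodal line of $u_p^{(1)}$, whose sign is determined in Step~3.

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Write $u=u_p^{(1)}$, $\Omega^j=\Omega\cap\{x_j>0\}$ and $Q=\Omega^1\cap\Omega^2$. Apart from three corners, $\pa Q$ consists of an open segment $S_1$ of the $x_1$-axis, the arc $A$, and an open segment $S_2$ of the $x_2$-axis.

In a bounded convex planar domain, the positive least-energy solution is unique, is nondegenerate and has Morse index one \cite{Lin,BF}; see also \cite[Corollary~1.5]{BCDT}. Uniqueness in $\Omega^1$ implies that $u$ is even in $x_2$ and depends continuously on $p$ in $C(\overline\Omega)$.

\smallskip\noindent\emph{Step 1. Reduction to even functions.}
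By (H), $\Omega^1$ is invariant under circular symmetrization about the positive $x_1$-axis. This operation preserves $L^{p+1}$ norms and does not increase the Dirichlet integral \cite{PS}, so by uniqueness it leaves $u|_{\Omega^1}$ unchanged. Hence the function
\[
\omega=x_2\pa_1u-x_1\pa_2u,
\]
which is even in $x_1$, is nonnegative in $\Omega^2$. It solves the linearized equation, and $\omega=|\pa_\nu u|\,x^\perp\cdot\nu\not\equiv0$ on $A$. Thus $\omega>0$ in $\Omega^2$. Green's identity for $\omega$ and the first eigenfunction shows that
\begin{equation}\label{stable}
\text{the first Dirichlet eigenvalue of $L_u$ in $\Omega^2$ is positive.}
\end{equation}

So $L_u$ is positive on functions odd in $x_2$. On functions even in $x_2$ and odd in $x_1$, it has one negative eigenvalue and no kernel. Let $\mu_1(p)<\mu_2(p)$ be its first two eigenvalues on functions even in both variables. Testing with $|u|$ gives $\mu_1<0$. For large $p$, Theorem~\ref{thm-uni} and \cite{BW} give $\mu_2>0$. By continuity, it remains to prove that $\mu_2(p)$ is never zero.

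Suppose that $\mu_2(p)=0$, with eigenfunction $\phi$. Both $\pa_1u$ and $w=x\cdot\nabla u+\gamma u$ solve the linearized equation and are even in $x_2$. On $S_2$ we have $\pa_{11}u=0$ and $\pa_1w=\pa_2\omega+\gamma\pa_1u$. Green's identity in $Q$ therefore gives
\begin{gather}
\int_A\nu_1\,\pa_\nu u\,\pa_\nu\phi=0,\label{I1}\\
\int_A(x\cdot\nu)\,\pa_\nu u\,\pa_\nu\phi+\int_{S_2}\phi\,(\pa_2\omega+\gamma\pa_1u)=0.\label{I2}
\end{gather}

\smallskip\noindent\emph{Step 2. The sign pattern of $\phi$.}
Let $g=\phi-t\omega$ with $t\in\R$. We claim that
\begin{equation}\label{reach}
\text{each component of $Q\cap\{g\ne0\}$ has a boundary point on $S_1\cup A$ at which $g\ne0$.}
\end{equation}
Otherwise, restrict $g$ to that component, extend it by zero and reflect it evenly across $S_2$. The resulting function belongs to $H^1_0(\Omega^2)$ and annihilates the quadratic form of $L_u$, contrary to \eqref{stable}.

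Assign to a point of $S_1\cup S_2$ the sign of $\phi$, and to a point of $A$ the sign of $-\pa_\nu\phi$. By Courant's theorem, $Q\cap\{\phi>0\}$ and $Q\cap\{\phi<0\}$ are connected. By the Jordan curve theorem, no four points in cyclic order on $\pa Q$ carry alternating signs.

Both signs occur on $S_1$, by \eqref{reach} with $t=0$. On $A$, the function $\nu_1$ is nonnegative and nonincreasing, $\pa_\nu u<0$, and $\pa_\nu\phi$ vanishes on no subarc. So \eqref{I1} shows that both signs occur on $A\cap\{\nu_1>0\}$. After replacing $\phi$ by $-\phi$ if necessary, we have the following pattern, counterclockwise from the origin:
\begin{itemize}
\item on $S_1$, first $\phi\ge0$ and then $\phi\le0$;
\item on $A$, $\pa_\nu u\,\pa_\nu\phi\le0$ before some point $q$ with $\nu_1(q)>0$, and $\pa_\nu u\,\pa_\nu\phi\ge0$ after it;
\item on $S_2$, $\phi\ge0$.
\end{itemize}

\smallskip\noindent\emph{Step 3. The quotient $\phi/\omega$ is nonincreasing in $x_2$ on $S_2$.}
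Otherwise there are $y,y'\in S_2$ with $|y|<|y'|$, and $t>0$, such that $g=\phi-t\omega$ satisfies $g(y)<0<g(y')$. Note that $g=\phi$ on $S_1$ and $g\le0$ on $A$. By \eqref{reach}, a path in $Q\cap\{g>0\}$ joins $y'$ to a point $b\in S_1$ with $\phi(b)>0$. Likewise, a path in $Q\cap\{g<0\}$ joins $y$ to a point $b'$, where either $b'\in A$, or $b'\in S_1$ and $\phi(b')<0$. By Step~2, the points $y',y,b,b'$ are in cyclic order. The two paths must therefore meet, which is impossible.

\smallskip\noindent\emph{Step 4. Conclusion.}
The product $\phi\omega$ vanishes at both ends of $S_2$, so
\[
\int_{S_2}\phi\,\pa_2\omega=\frac12\int_{S_2}(\phi\,\pa_2\omega-\omega\,\pa_2\phi)=-\frac12\int_{S_2}\omega^2\,\pa_2\Big(\frac\phi\omega\Big)\ge0 .
\]
Also $\phi\,\pa_1u\ge0$ on $S_2$. Hence the second integral in \eqref{I2} is nonnegative.

On $A\cap\{\nu_1>0\}$, the arclength derivative of $x\cdot\nu/\nu_1$ is $\kappa x_2/\nu_1^2\ge0$. Let $t_0$ be the value of this quotient at $q$. Then $x\cdot\nu-t_0\nu_1$ is nonpositive before $q$, nonnegative after $q$, and positive near the end of $A$. By \eqref{I1} and Step~2,
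\[
\int_A(x\cdot\nu)\,\pa_\nu u\,\pa_\nu\phi=\int_A(x\cdot\nu-t_0\nu_1)\,\pa_\nu u\,\pa_\nu\phi>0 .
\]
This contradicts \eqref{I2}.
\end{proof}

\section{The conjecture in general domains}\label{sec-6}
In this section $\Omega$ is any smooth bounded domain. We first show that the reduction captures the low-energy solutions, whether or not their limit is degenerate.

\begin{proposition}\label{prop-onto}
Let $u$ be a low-energy sequence whose limit $a$ is an interior point of $K$. For large $p$, there is $\xi\in K$ such that $u=v_{p,\xi}$.
\end{proposition}

\begin{proof}
For $|t_1|,|t_2|\le1$, set $\xi_i=P_i-\ve_it_i$. By (P1) and (R1), $\delta_i/\ve_i\to1$. By (R1), (R2) and elliptic estimates, the continuous maps
\[
(t_1,t_2)\longmapsto\Big(\frac{p\ve_i}{u(P_i)}\nabla v_{p,\xi}(P_i)\Big)_{i=1,2}
\]
converge uniformly to $(\nabla U(t_1),\nabla U(t_2))$. This limit vanishes only at the origin and has degree one. We can therefore choose $t_i\to0$ so that $v=v_{p,\xi}$ satisfies $\nabla v(P_1)=\nabla v(P_2)=0$.

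Take $P'=P$, and define $\ve_i'$ and $w_i'$ from $v$ as before. By (R2), $\sigma_iv(P_i)=M_i(1+o(1/p))$, so $\lambda_i=\ve_i'/\ve_i\to1$. Moreover, $w_i'\to U$ locally uniformly and $w_i'=U+O(1)$. Hence $v$ satisfies the bounds in (P2), after decreasing $\rho_0$. It satisfies (P3) by (R1) and (R2).

Define $v_i$, $d$ and $z_i$ as in the proof of Proposition~\ref{prop-comp}. Then \eqref{shift} holds, $z_i(0)=0$ and $\nabla z_i(0)=0$, while \eqref{secant} becomes
\[
-\Delta z_i=W_iz_i-p\beta_i\cdot Z_{p,i}+g_i\qquad\text{for }|y|<2\rho/\ve_i .
\]
Here $Z_{p,i}\to Z$ locally uniformly and $|Z_{p,i}|\le C\jy^{-5}$. The term $g_i$ comes from the other peak $j\ne i$, and $|g_i|\le C\ve^5p|\beta_j|$. Lemma~\ref{lem-growth} with $\tau=\frac12$ gives
\[
\sup\jy^{-1/2}|z_i|+p|\beta_i|\le C\ve^{1/2}d+C\ve^{7/2}p|\beta_j| .
\]
Adding these inequalities for $i=1,2$, we obtain $p|\beta_1|+p|\beta_2|\le C\ve^{1/2}d$, as well as \eqref{inner} with $\tau=\frac12$.

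Suppose that $d>0$ along a subsequence. Away from the peaks, the multipliers contribute $o(1)$ to $\Delta\zeta_p$. As before, $\zeta_p$ converges to a harmonic function satisfying \eqref{match} and \eqref{norm}, now with $h=0$. This contradicts Lemma~\ref{lem-match}. Hence $d=0$ for large $p$. By \eqref{vi} and \eqref{inner}, $u=v$ in $\Omega$.
\end{proof}

Let $E_p$ be the energy of $V_p$ in the unit disk, and let $m_p$ be the least nodal energy in $\Omega$. Part (1) below refines the energy expansion in \cite{CCZ2}. Part (2) uses the harmonic transplantation of Hersch \cite{Her} on the nodal domains of $\GR_b$. Partitions of this type are studied in higher dimensions in \cite{PRV}.

\begin{lemma}\label{lem-energy}
\textup{(1)} A low-energy sequence $u$ with peaks $P$ and limit $a$ satisfies
\[
\log\frac{J_p(u)}{2E_p}=2\pi\gamma\,\Psi(P)+2\pi^2\gamma^2\,\Theta(a)^2+o(\gamma^2).
\]
\textup{(2)} For all $b\in\MR$ and $p>1$,
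\[
\log\frac{m_p}{2E_p}\le2\pi\gamma\,\Psi(b)+2\pi^2\gamma^2\,\Theta(b)^2 .
\]
\end{lemma}

\begin{proof}
Both parts use the identity
\begin{equation}\label{cosh}
\log\tfrac12\big(e^{4\pi\gamma\ell_1}+e^{4\pi\gamma\ell_2}\big)=2\pi\gamma(\ell_1+\ell_2)+\log\cosh\big(2\pi\gamma(\ell_1-\ell_2)\big).
\end{equation}

(1) Let $\bar u_i(x)=r_i^{-\gamma}V_p((x-P_i)/r_i)$ in $B_{r_i}(P_i)$, where $r_i$ is determined by $\bar u_i(P_i)=|u(P_i)|$. Then $r_i$ is the quotient of $\ve_i$ by the scale of $V_p$, so $r_i\to e^{-2\pi\Psi_i(a)}$. For small fixed $\rho$, Lemma~\ref{lem-growth} gives $p|\sigma_iu-\bar u_i|\le C(\ve+|x-P_i|)^{1/2}$ in $B_\rho(P_i)$. Together with (P2), this yields
\[
\int_{B_\rho(P_i)}\Big(\big||u|^p-\bar u_i^p\big|\,\big(1+\big|\log|x-P_i|\big|\big)+\big||u|^{p+1}-\bar u_i^{p+1}\big|+|x-P_i|\,\bar u_i^p\Big)=O(\ve^{1/2}).
\]
Outside these balls, $|u|^p$ and $\bar u_i^p$ are at most $(C/p)^p$. Consequently,
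\[
J_p(u)=E_p\big(r_1^{-2\gamma}+r_2^{-2\gamma}\big)+O(\ve^{1/2}).
\]
Let $q_i=\int\bar u_i^p=r_i^{-\gamma}\int V_p^p$. Both $q_i$ and $E_p$ are comparable to $1/p$. We represent $|u(P_i)|$ by the Green function of $\Omega$ and $\bar u_i(P_i)$ by that of $B_{r_i}(P_i)$. Subtraction gives, for $j\ne i$,
\[
\frac{q_i}{2\pi}\log r_i=q_iR(P_i)-q_jG(P_1,P_2)+O(\ve^{1/2}).
\]
Thus $\ell_i=-\frac1{2\pi}\log r_i$ satisfies $\ell_i=-R(P_i)+(r_i/r_j)^\gamma G(P_1,P_2)+O(p\ve^{1/2})$. The terms of order $\gamma$ cancel in the sum. Hence $\ell_1+\ell_2=\Psi(P)+O(\gamma^2)$ and $|\ell_1-\ell_2|\to\Theta(a)$. Now apply \eqref{cosh}.

(2) Write $V_p(x)=\varphi(\frac1{2\pi}\log\frac1{|x|})$, and extend the increasing function $\varphi$ by zero to $(-\infty,0]$. The functions $f_i=\varphi(\sigma_i\GR_b)$ satisfy $f_1f_2=0$. For almost every $t>0$, the integral of $|\nabla\GR_b|$ over $\{\sigma_i\GR_b=t\}$ equals $1$. By the coarea formula, $\int|\nabla f_i|^2=\int|\nabla V_p|^2$.

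Let $\mu(t)=|\{\sigma_i\GR_b>t\}|$. The Cauchy--Schwarz and isoperimetric inequalities give $-\mu'\ge4\pi\mu$. Also, $e^{4\pi t}\mu(t)\to\pi e^{-4\pi\Psi_i(b)}$ as $t\to\infty$. Hence $\mu(t)\ge\pi e^{-4\pi\Psi_i(b)}e^{-4\pi t}$, and
\[
\int f_i^{p+1}\ge e^{-4\pi\Psi_i(b)}\int V_p^{p+1},\qquad \max_{t>0}J_p(tf_i)\le E_pe^{4\pi\gamma\Psi_i(b)} .
\]
If $t_i$ attains this maximum, then $t_1f_1-t_2f_2$ belongs to the nodal Nehari set, on which the minimum of $J_p$ is $m_p$ \cite{CCN,BW}. We conclude by \eqref{cosh} and $\log\cosh t\le t^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-EMP}]
Let $u$ be a sequence of least-energy nodal solutions with limit $a$, and let $b$ be any minimum point of $\Psi$. Lemma~\ref{lem-energy} gives
\[
0\le\Psi(P)-\Psi(b)\le\pi\gamma\big(\Theta(b)^2-\Theta(a)^2+o(1)\big).
\]
So $a$ minimizes $\Psi$, and $\Theta(a)\le\Theta(b)$. In particular, $a$ is an interior point of $K$. By Proposition~\ref{prop-onto}, for large $p$ every least-energy nodal solution equals $v_{p,\xi}$ for some $\xi\in K$. Thus $m_p=F_p(\xi)\ge\min_KF_p$.

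Conversely, by Theorem~\ref{thmA}, each minimizer of $F_p$ on $K$ gives a nodal solution, so $\min_KF_p\ge m_p$. The two values coincide, and hence so do the two sets of solutions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ex}]
For $r\in[\frac14,\frac12]$, let $D_0=B_1(0)$ and $D_\pm=B_r((\pm3,0))$. Join these disks by two channels of width at most $\alpha$ along the $x_1$-axis. We do this so that the resulting domain $\Omega_{r,\alpha}$ is smooth, simply connected and centrally symmetric, and depends smoothly on $r$. Consider
\[
\Pi(a)=e^{-2\pi\Psi(a)}=e^{2\pi R(a_1)}e^{2\pi R(a_2)}e^{-4\pi G(a_1,a_2)} .
\]
Let $\Pi_0$ be the same function for the disjoint union of the three disks, extended by zero. As $\alpha\to0$, we have $\Pi-\Pi_0\to0$ uniformly in $a$ and $r$. This follows from the Carath\'eodory kernel theorem on compact subsets of the disks, and from Koebe's bound $e^{2\pi R(x)}\le4\operatorname{dist}(x,\pa\Omega_{r,\alpha})$ elsewhere \cite{Pom}.

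On $D_0\times D_0$, the maximum of $\Pi_0$ is attained exactly at the pairs $(c,-c)$ with $|c|^2=\sqrt5-2$; see \cite{CLZ} or the proof of Lemma~\ref{lem-anti}. Its value is $10\sqrt5-22\in(\frac14,\frac12)$, and $\Theta=0$ at these pairs. Among pairs with one point in $D_0$ and one in $D_+\cup D_-$, the maximum is $r$. It is attained exactly at the four pairs of centers, where $\Theta=\frac1{2\pi}\log\frac1r$. At all remaining pairs, $\Pi_0\le r^2\le\frac14$.

Fix small compact neighborhoods $K_1$ and $K_2$ of these two sets of maximizers, and then fix $\alpha$ small. For every $r$, all maximum points of $\Pi$ lie in $K_1\cup K_2$, and $\Lambda_j(r)=\max_{K_j}\Pi$ is attained only at interior points of $K_j$. At such points, $\Theta<\frac1{4\pi}\log2$ if $j=1$, and $\Theta>\frac1{4\pi}\log2$ if $j=2$. Moreover,
\[
\Lambda_2(\tfrac14)<\Lambda_1(\tfrac14),\qquad \Lambda_2(\tfrac12)>\Lambda_1(\tfrac12).
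\]

For $r=\frac12$, least-energy nodal solutions concentrate in $K_2$, where $a_1+a_2\ne0$. This proves (a).

By continuity, there is $r$ with $\Lambda_1(r)=\Lambda_2(r)$. For this domain, minimize $F_p$ over $K_2$. By (R2) and (R3), we obtain a low-energy sequence which concentrates at a global minimum point of $\Psi$ lying in $K_2$. There are also global minimum points in $K_1$, and $\Theta$ is smaller at those. By Theorem~\ref{thm-EMP}, the members of this sequence do not have least nodal energy for large $p$. This proves (b).
\end{proof}

\end{document}
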